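\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title[Mixing and minimal spaces have no Borel characterization]{Peano continua with mixing homeomorphisms and minimal spaces have no Borel characterization}
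\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the class of Peano continua admitting a topologically mixing homeomorphism is complete analytic, hence not Borel, already among plane curves. This answers a question of Karasov\'a, Kowalewski and Oprocha. The class of Peano continua admitting a minimal homeomorphism is complete analytic as well, and so are the classes of continua admitting a minimal, a transitive or an exact map.
\end{abstract}

\maketitle

\section{Introduction}
One of the oldest tasks of topological dynamics is to recognize, from the topology of a compact space, which dynamical systems it can carry. The best known instance is the problem of describing the \textit{minimal spaces}, that is, the spaces admitting a minimal map or a minimal homeomorphism. It goes back at least to Gottschalk \cite{Got}. There are complete answers for surfaces \cite{BOT} and, in the case of maps, for almost totally disconnected spaces \cite{BDHSS}. There are also general sufficient conditions, such as the one of Fathi and Herman \cite{FH}. On the other hand, a growing list of examples has defeated natural guesses about necessary conditions. A minimal space may have a cyclic homeomorphism group \cite{DST}, and the cohomological obstructions known for polyhedra disappear for general continua \cite{DPS}.

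For mixing properties of noninvertible maps, local connectedness removes all obstacles. Every Peano continuum admits an exact map \cite{KV}, and Karasov\'a, Kowalewski and Oprocha \cite{KKO} proved that every nondegenerate one also admits a mixing map which is not exact. Homeomorphisms are much more restricted. They cannot be mixing on the interval or on the circle, while there are chaotic ones on manifolds of higher dimension \cite{OU,AD} and on the Sierpi\'nski carpet \cite{AO,BO}. This led the authors of \cite{KKO} to ask whether the Peano continua admitting mixing homeomorphisms can be characterized.

Descriptive set theory gives such questions a precise meaning. Compact metric spaces are represented by points of a Polish space, the hyperspace of the Hilbert cube. A criterion which can be checked by countably many tests on finite covers defines a Borel subset of this space. Connectedness, local connectedness and dimension are of this kind. This approach has been used to study properties of a given system \cite{BF}, conjugacy of two given systems \cite{FRW,Peng}, and classes of continua \cite{CDM}. We apply it to the existence of dynamics on a given space, and show that neither of the two problems above has a Borel solution. Our main result is the following:

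\begin{thm}\label{thm:main}
Each of the following classes is complete analytic, and in particular is not Borel:
\begin{enumerate}
\item\label{m1} the Peano continua admitting a mixing homeomorphism,
\item\label{m2} the Peano continua admitting a minimal homeomorphism,
\item\label{m3} the continua admitting a minimal map,
\item\label{m4} the continua admitting a transitive map, and likewise those admitting a mixing, a pure mixing or an exact map.
\end{enumerate}
This remains true if \eqref{m1} is restricted to one-dimensional planar continua, and \eqref{m2} and \eqref{m3} to one-dimensional continua.
\end{thm}

All these classes are analytic by their definitions, so the theorem says that the definitions cannot be simplified. It also rules out any complete list of obstructions of the usual kind. For example, the continua which contain a copy of some member of a given Borel family, or which map onto such a member, form an analytic set. The complement of a complete analytic set is never analytic.

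We deduce Theorem~\ref{thm:main} from the following dichotomies.

\begin{thm}\label{thm:dich}
To every linear order $L$ on $\N$ one can assign, in a Borel way, continua $X^1_L,X^2_L,X^3_L,X^4_L$ with the following properties.
\begin{enumerate}
\item\label{d1} $X^1_L$ is a one-dimensional planar Peano continuum. If $L$ is a well-order, then its only homeomorphism is the identity. Otherwise it admits a mixing homeomorphism with dense periodic points.
\item\label{d2} $X^2_L$ is a one-dimensional Peano continuum. If $L$ is a well-order, then its only homeomorphism is the identity. Otherwise it admits a homeomorphism which is both minimal and mixing.
\item\label{d3} $X^3_L$ is one-dimensional. If $L$ is a well-order, then it admits no minimal map. Otherwise it admits a homeomorphism which is both minimal and mixing.
\item\label{d4} If $L$ is a well-order, then $X^4_L$ admits no transitive map. Otherwise it admits an exact map and a mixing homeomorphism, both with dense periodic points.
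\end{enumerate}
\end{thm}

The first three continua are obtained by blowing up a dense orbit of a surface homeomorphism. This is a classical idea (see \cite{Rees,AO}), and we use it in the form of a closure of a graph, as in \cite{DST}. Here each point of the orbit is replaced by a continuum which encodes a linear order. The orders are isomorphic exactly when $L$ is not a well-order, by an absorption phenomenon familiar from the work of Harrison \cite{Har}. Two things then have to be shown. Isomorphisms of the orders, which cannot be chosen in a Borel way, must produce dynamics on the space (Lemma~\ref{independence}). Differences between the orders must be respected by all homeomorphisms (Lemma~\ref{rigid}) or even by all surjections (Lemma~\ref{condensation}).

In the last section we complement Theorem~\ref{thm:main} by a simple criterion for the existence of mixing homeomorphisms on continua with at least one Euclidean point, and in particular on polyhedra. One natural case is left open: the continua $X^3_L$ are not locally connected, and we do not determine the complexity of the class of Peano continua admitting a possibly noninvertible minimal map.

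\section{Preliminaries}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. All maps between topological spaces are continuous unless they are said to be Borel. A \textit{continuum} is a nonempty compact connected metrizable space. It is a \textit{Peano continuum} if it is locally connected, and a \textit{curve} if it is one-dimensional. A family of sets is \textit{null} if, for each $\eps>0$, only finitely many of its members have diameter greater than $\eps$. We will repeatedly use the following standard fact.

\begin{rem}\label{compactifications}
Let $Y,Y'$ be metrizable compactifications of a space $G$. If the same sequences in $G$ converge in $Y$ and in $Y'$, then the identity of $G$ extends to a homeomorphism $Y\to Y'$.
\end{rem}

\subsection{Dynamical systems}
Let $f$ be a selfmap of a compact metric space $X$, and let $U,V$ range over nonempty open sets. The map $f$ is \textit{transitive} if for all $U,V$ we have $f^n(U)\cap V\neq\emptyset$ for some $n\in\N$, and \textit{mixing} if this holds for all large $n$. It is \textit{exact} if for every $U$ we have $f^n(U)=X$ for some $n$, and \textit{pure mixing} if it is mixing and not exact. A mixing homeomorphism of a nondegenerate space is pure mixing. Finally, $f$ is \textit{minimal} if all forward orbits are dense.

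We need two known examples as a starting point.

\begin{lem}\label{bases}
The $2$-sphere admits an orientation preserving mixing homeomorphism with dense periodic points. The $2$-torus admits an orientation preserving homeomorphism which is minimal and mixing.
\end{lem}

\begin{proof}
For the sphere, take the factor of a hyperbolic toral automorphism of determinant $1$ obtained by identifying $x$ with $-x$.

Kochergin \cite{Koc} constructed a special flow over an irrational rotation of the circle, with a continuous positive roof function, which is mixing with respect to the Lebesgue measure. It is a minimal flow on a torus. A minimal flow whose time-one map is not minimal has a periodic flow on the circle as a factor, and mixing excludes this. Hence the time-one map is as required.
\end{proof}

\subsection{Analytic sets}
Our reference is \cite{Kec}. A subset of a Polish space is \textit{analytic} if it is a projection of a Borel set. An analytic set is \textit{complete analytic} if every analytic subset of a Polish space is its preimage under a Borel map. In that case its complement is not analytic.

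Let $\K$ be the space of nonempty compact subsets of the Hilbert cube $Q$, with the Hausdorff metric. Continua, Peano continua and curves form Borel subsets of $\K$, and the sets embeddable in the plane form an analytic subset.

\begin{rem}\label{analytic}
The classes in Theorem~\ref{thm:main} are analytic. Indeed, every selfmap of $X\in\K$ extends to a selfmap of $Q$. The pairs $(X,f)\in\K\times C(Q,Q)$ with $f(X)=X$ form a closed set. Injectivity of $f|_X$ and each of the dynamical properties above can be expressed using quantifiers over $\N$ and over a countable base of $Q$, so they define Borel sets of pairs.
\end{rem}

The linear orders on $\N$ form a closed set $\LO\subset\{0,1\}^{\N\times\N}$. Let $\WO\subset\LO$ be the set of well-orders. We use the theorem of Lusin and Sierpi\'nski \cite[27.12]{Kec}:

\begin{thm}\label{LS}
The set $\LO\setminus\WO$ is complete analytic.
\end{thm}

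\subsection{Linear orders}
For linear orders $A$ and $R$, let $A\cdot R$ be the order obtained by replacing each element of $R$ with a copy of $A$. We identify $k\in\N$ with the $k$-element order. For a countable order $L$, let $\omega^L$ be the set of finitely supported functions $L\to\N_0$, where $p<q$ means that $p(i)<q(i)$ at the largest $i\in L$ with $p(i)\ne q(i)$.

If $L\in\LO$ and $R$ is a fixed nonempty countable order, then the underlying set of $\omega^L\cdot R$ does not depend on $L$. Having enumerated this set, we regard $L\mapsto\omega^L\cdot R$ as a map $\LO\to\LO$, and this map is continuous. The next lemma is well known.

\begin{lem}\label{orders}
If $L\in\WO$, then $\omega^L\cdot k$, $k\in\N$, are pairwise nonisomorphic infinite well-orders. If $L\in\LO\setminus\WO$, then $\omega^L\cdot R\cong\omega^L$ for every countable order $R$ with a least element.
\end{lem}

\begin{proof}
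The first statement is ordinal arithmetic. For the second, let $W$ be the largest well-ordered initial segment of $L$. Then $L'=L\setminus W$ is nonempty and has no least element, and $\omega^L\cdot R\cong\omega^W\cdot(\omega^{L'}\cdot R)$. The order $\omega^{L'}\cdot R$ has a least element and no largest one. It is also dense: if $(p,r)<(q,r')$, then increasing $p$ by $1$ at a sufficiently low place gives an element in between. By Cantor's theorem, its isomorphism type does not depend on $R$.
\end{proof}

For $A\in\LO$ and $a\in\N$, put $\ell_a=\sum_{b<_Aa}2^{-b}$ and $I_a=(\ell_a,\ell_a+2^{-a})$. The intervals $I_a$, which we call \textit{gaps}, are disjoint, are ordered like $A$, and have total length $1$. Hence
\[
K_A=[0,1]\setminus\bigcup_{a\in\N}I_a
\]
is a compact set of measure zero. Its points are the sums $\sum_{a\in C}2^{-a}$ over initial segments $C$ of $A$, and distinct segments give distinct sums. Thus $K_A$ is countable if $A$ is a well-order, and uncountable if $A$ contains a copy of $\Q$.

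\section{Blow-ups of surfaces}
Throughout this section, $M$ is the oriented $2$-sphere or $2$-torus. A \textit{chart at} $x\in M$ is an orientation preserving embedding $\kappa\colon\R^2\to M$ with $\kappa(0)=x$.

\begin{defn}
A \textit{model} is a bounded map $u$ from $\R^2\setminus\{0\}$ to a Euclidean space which vanishes outside a bounded set. Its \textit{cluster set} is the continuum
\[
Z(u)=\bigcap_{k\in\N}\overline{\{u(z):0<|z|<1/k\}}.
\]
Models $u,v$ are \textit{equivalent} if there is an orientation preserving homeomorphism $\Phi$ of $\R^2$ fixing $0$ such that, for every sequence of nonzero points $z_k\to0$, the sequence $u(z_k)$ converges if and only if $v(\Phi(z_k))$ does.
\end{defn}

Equivalent models have homeomorphic cluster sets, by Remark~\ref{compactifications} applied to the closures of the graphs of $u$ and $v\circ\Phi$ over the punctured closed unit disc.

Let $x_n$, $n\in\Z$, be distinct points forming a dense subset of $M$. For each $n$ choose a chart $\kappa_n$ at $x_n$ and a model $u_n$. Extending $u_n\circ\kappa_n^{-1}$ by zero, we get a map $\bar u_n$ defined on $M\setminus\{x_n\}$. Put $G=M\setminus\{x_n:n\in\Z\}$. The \textit{blow-up} determined by these data is the closure $Y$, in the product topology, of the graph
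\[
\{(x,(\bar u_n(x))_{n\in\Z}):x\in G\}.
\]
We identify this graph with $G$, and write $\pi\colon Y\to M$ for the projection.

The set $G$ is path connected, since it is the complement of a countable set in a surface. So $Y$ is a continuum. Over any point $x\neq x_n$, the $n$-th coordinate of a point of $Y$ equals $\bar u_n(x)$. Hence $\pi$ is one-to-one over $G$, the set $G$ is a dense $G_\delta$ in $Y$, and the fiber $Z_n=\pi^{-1}(x_n)$ is a copy of $Z(u_n)$. Moreover,
\begin{equation}\label{convergence}
\parbox{0.84\textwidth}{a sequence $y_k\in G$ converges in $Y$ if and only if it converges in $M$ and, in the case when its limit is some $x_n$, the sequence $\bar u_n(y_k)$ converges too.}
\end{equation}

The following lemma is the main tool. The homeomorphism which it provides will in general permute the fibers.

\begin{lem}\label{independence}
Let $u$ be a model. Any two blow-ups of $M$ in which all models are equivalent to $u$ are homeomorphic.
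\end{lem}

\begin{proof}
Let $\Phi_n$ witness the equivalence of $u$ and $u_n$. By \eqref{convergence} and Remark~\ref{compactifications}, replacing every pair $(\kappa_n,u_n)$ with $(\kappa_n\circ\Phi_n,u)$ does not change the topological type of the blow-up. So we may assume that all models in both blow-ups equal $u$. We mark the data of the second blow-up with primes.

We construct orientation preserving homeomorphisms $h_k$ of $M$ and an increasing sequence of finite partial bijections $\sigma_k$ of $\Z$ such that
\begin{equation}\label{germs}
h_k\circ\kappa_n=\kappa'_m\ \text{ near $0$, whenever }\sigma_k(n)=m.
\end{equation}
Let $h_0$ be the identity and $\sigma_0=\emptyset$. Suppose that $h_k$ and $\sigma_k$ are given. If $k$ is even, take $n$ outside the domain of $\sigma_k$ with the least absolute value, and put $p=h_k(x_n)$. If $k$ is odd, take $m$ outside the range of $\sigma_k$ with the least absolute value, and put $p=x'_m$. In both cases $p\neq x'_j$ for all $j$ in the range of $\sigma_k$. Hence $p$ has a closed disc neighborhood $E_k$ such that:
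\begin{enumerate}[(i)]
\item\label{small1} $\diam E_k<2^{-k}$ and $\diam h_k^{-1}(E_k)<2^{-k}$,
\item\label{small2} $x'_j\notin E_k$ and $\diam\bar u'_j(E_k)<2^{-k}$ for all $j$ in the range of $\sigma_k$.
\end{enumerate}
By density, we can choose the remaining one of the indices $n,m$ so that both $h_k(x_n)$ and $x'_m$ lie in the interior of $E_k$. By \eqref{small2}, neither index has been matched yet. On a small closed disc around $0$, the maps $h_k\circ\kappa_n$ and $\kappa'_m$ are orientation preserving embeddings into the interior of $E_k$. By the Schoenflies theorem, there is a homeomorphism $g_k$ of $M$, supported in $E_k$, with $g_k\circ h_k\circ\kappa_n=\kappa'_m$ on that disc. Put $h_{k+1}=g_k\circ h_k$ and $\sigma_{k+1}=\sigma_k\cup\{(n,m)\}$. The earlier instances of \eqref{germs} survive by \eqref{small2}, and the induction is complete.

By \eqref{small1}, both $h_k$ and $h_k^{-1}$ converge uniformly, so $h=\lim h_k$ is a homeomorphism. The union $\sigma$ of all $\sigma_k$ is a bijection of $\Z$, and $h(x_n)=x'_{\sigma(n)}$. In particular, $h(G)=G'$. Fix $n$, let $m=\sigma(n)$, and take any $k$ with $\sigma_k(n)=m$. By \eqref{small2},
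\[
|\bar u'_m(h(x))-\bar u'_m(h_k(x))|\le2^{1-k}\qquad\text{for all }x\neq x_n,
\]
while $\bar u'_m\circ h_k=\bar u_n$ near $x_n$ by \eqref{germs}. Since $k$ can be arbitrarily large, we get $|\bar u'_m(h(x))-\bar u_n(x)|\to0$ as $x\to x_n$. Now \eqref{convergence} shows that a sequence in $G$ converges in $Y$ if and only if its image under $h$ converges in $Y'$. It remains to apply Remark~\ref{compactifications}.
\end{proof}

\begin{cor}\label{lifting}
Let $Y$ be a blow-up of $M$ in which all models are equivalent. If $M$ is the sphere, then $Y$ admits a mixing homeomorphism with dense periodic points. If $M$ is the torus, then $Y$ admits a homeomorphism which is minimal and mixing.
\end{cor}

\begin{proof}
Take $T\colon M\to M$ from Lemma~\ref{bases}. By Lemma~\ref{independence}, we may assume that $x_n=T^n(x_0)$ is a dense orbit, that $\kappa_n=T^n\circ\kappa_0$, and that all models are equal. Then $\bar u_n\circ T=\bar u_{n-1}$. Hence
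\[
\widehat T(x,(a_n)_{n\in\Z})=(T(x),(a_{n-1})_{n\in\Z})
\]
maps the graph over $G$ onto itself and defines a homeomorphism of $Y$ with $\pi\circ\widehat T=T\circ\pi$. Since singleton fibers are dense, every nonempty open subset of $Y$ contains $\pi^{-1}(V)$ for some nonempty open $V\subset M$. Therefore mixing and minimality pass from $T$ to $\widehat T$. So does density of periodic points, because the periodic points of $T$ lie in $G$.
\end{proof}

Next we attach two models to each $A\in\LO$. Let $\beta_A(s)=\dist(s,K_A)$ for $s\in[0,1]$, and $\beta_A(s)=0$ for other $s\in\R$. The continuum
\[
D_A=\{(s,t):0\le s\le1,\ |t|\le\beta_A(s)\}
\]
is the union of $K_A\times\{0\}$ and of the squares $\Delta_a$ with diagonals $\overline{I_a}\times\{0\}$. Put $S=[0,1]\times\{0\}$. The formula
\[
j_A(s,t)=(s,\,t+\sgn(t)\beta_A(s))
\]
defines a homeomorphism $\R^2\setminus S\to\R^2\setminus D_A$.

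Let $F$ be the topologist's sine curve, with the two path components
\[
F_0=\{(1-r,\sin(\pi/r)):0<r\le1\}\qquad\text{and}\qquad F_\infty=\{1\}\times[-1,1].
\]
We define $b_A\colon\R^2\setminus S\to F_0$ as follows. If $w\in\Delta_a$, let $r\in(0,1]$ be the $\ell^1$-distance from $w$ to the center of $\Delta_a$, normalized to equal $1$ on $\partial\Delta_a$, and put $b_A(w)=(1-r,\sin(\pi/r))$. Outside the squares put $b_A=0$. This map is continuous, since the squares accumulate only on $S$.

Fix a homeomorphism $e\colon\R^2\setminus\{0\}\to\R^2\setminus S$ such that $z\to0$ if and only if $\dist(e(z),S)\to0$. Fix also a compactly supported function $\chi\colon\R^2\to[0,1]$ equal to $1$ near $0$. Our models are
\[
u_A=\chi\cdot(j_A\circ e)\qquad\text{and}\qquad v_A=(u_A,\ b_A\circ e).
\]
Note that $Z(u_A)=\partial D_A$, which is $D_A$ with the interiors of the squares removed.

\begin{lem}\label{equivalent}
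If $A\cong B$, then $u_A$ is equivalent to $u_B$, and $v_A$ is equivalent to $v_B$.
\end{lem}

\begin{proof}
The gaps are dense, so an isomorphism gives an increasing homeomorphism $\rho$ of $\R$ which is the identity outside $[0,1]$ and maps the gaps of $A$ affinely onto the gaps of $B$. Define a homeomorphism $\Psi(s,t)=(\rho(s),\psi_s(t))$ of the plane as follows: $\psi_s$ is odd, maps $[0,\beta_A(s)]$ linearly onto $[0,\beta_B(\rho(s))]$, and is a translation on $[\beta_A(s),\infty)$. Then $\Psi(S)=S$. Moreover, $\Psi$ maps the squares of $A$ onto those of $B$ by similarities, so $b_B\circ\Psi=b_A$.

If $(s_k,t_k)$ approaches $S$, then $j_A(s_k,t_k)$ converges if and only if $s_k$ has a limit $s$ and either $s\in K_A$ or $\sgn(t_k)$ is eventually constant. The map $\Psi$ turns this condition into the corresponding condition for $B$. Hence $\Phi=e^{-1}\circ\Psi\circ e$, extended by $\Phi(0)=0$, witnesses both equivalences.
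\end{proof}

In a blow-up with models $u_{A_n}$, the fiber $Z_n$ is a copy of $\partial D_{A_n}$. The copies of the curves $\partial\Delta_a$ in the fibers will be called \textit{rims}.

\begin{lem}\label{peano}
Let $Y$ be a blow-up of $M$ with models $u_{A_n}$, where $A_n\in\LO$. Then $Y$ is a Peano curve homeomorphic to a proper subset of $M$, and the fibers $Z_n$ form a null family. No rim separates $Y$, and there is $\delta>0$ such that every simple closed curve in $Y$ of diameter less than $\delta$ either is a rim or separates $Y$.
\end{lem}

\begin{proof}
Let $M_k$ be obtained from $M$ by replacing $x_n$ with $D_{A_n}$ for all $|n|\le k$. More precisely, we remove $x_n$ and glue in a small neighborhood of $D_{A_n}$ in the plane along $j_{A_n}\circ e\circ\kappa_n^{-1}$. This replaces finitely many discs with discs, so $M_k$ is homeomorphic to $M$. The natural map $M_{k+1}\to M_k$ collapses two disjoint cellular sets, hence it is a uniform limit of homeomorphisms (see \cite{Dav}). By Brown's theorem \cite{Bro}, an inverse limit of compact metric spaces with such bonding maps is homeomorphic to each of them. So $\widehat M=\varprojlim M_k$ is homeomorphic to $M$.

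The surface $\widehat M$ is the disjoint union of $G$ and of copies of the sets $D_{A_n}$. These copies form a null family, because the $n$-th one projects to a point of $M_k$ when $k<|n|$. The sequences in $G$ which converge in $\widehat M$ are those described in \eqref{convergence}. So we can identify $Y$ with the closure of $G$ in $\widehat M$. Its complement is the union of the open squares, which we call \textit{holes}. The holes form a null family of disjoint open discs, bounded by the rims. Every neighborhood of a point of $G$ contains a hole. Thus $Y$ is nowhere dense in $\widehat M$, and so it is a curve.

Let $\eps>0$. Since the rims form a null family of simple closed curves, there is $\eta\in(0,\eps)$ such that any two points of one rim at distance less than $\eta$ lie on a subarc of that rim of diameter less than $\eps$. Any two sufficiently close points of $Y$ are the endpoints of an arc $\gamma\subset\widehat M$ of diameter less than $\eta$. Each component of $\gamma\setminus Y$ lies in one hole, and we replace it with a subarc of the rim as above. We obtain a connected subset of $Y$ of diameter at most $3\eps$ which contains both points. Hence $Y$ is locally connected.

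The complement of a rim in $Y$ contains the dense connected set $G$, so it is connected. Finally, a sufficiently small simple closed curve $J\subset Y$ bounds an open disc $V\subset\widehat M$ whose closure does not contain $Y$. If $V$ meets $Y$, then $J$ separates $Y$. Otherwise $V$ lies in a hole and has its boundary in $Y$, so it equals that hole and $J$ is a rim.
\end{proof}

\begin{lem}\label{rigid}
Let $Y$ be as in Lemma~\ref{peano}. If the orders $A_n$ are pairwise nonisomorphic well-orders, then the identity is the only homeomorphism of $Y$.
\end{lem}

\begin{proof}
First we check that the fibers $Z_n$ are pairwise nonhomeomorphic. The simple closed curves in $\partial D_A$ are exactly the curves $\partial\Delta_a$. For distinct $a,b,c$, the element $b$ lies between $a$ and $c$ in $A$ if and only if every subcontinuum of $\partial D_A$ meeting $\partial\Delta_a$ and $\partial\Delta_c$ meets $\partial\Delta_b$. So a homeomorphism $Z_n\to Z_m$ induces a monotone bijection $A_n\to A_m$. A bijection between infinite well-orders cannot be decreasing, hence $n=m$.

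Let $h$ be a homeomorphism of $Y$, and let $\delta$ be given by Lemma~\ref{peano}. For large $|n|$ we have $\diam h(Z_n)<\delta$, and then $h$ sends every rim in $Z_n$ onto a rim. Since $K_{A_n}$ is countable, $Z_n$ is a union of countably many rims and points. Thus the continuum $\pi(h(Z_n))$ is countable, so it is a point. This shows that for large $|n|$ the set $h(Z_n)$ is contained in one of the fibers $Z_m$. The same applies to $h^{-1}$.

Let $y\in G\cap h^{-1}(G)$, and choose $n_k$ with $x_{n_k}\to y$ in $M$. Then $|n_k|\to\infty$ and $Z_{n_k}\to\{y\}$. For large $k$ we have $h(Z_{n_k})\subset Z_{m_k}$ for some $m_k$, and $|m_k|\to\infty$ because $h(y)\in G$. So for large $k$ the set $h^{-1}(Z_{m_k})$ is also contained in a single fiber, which gives $h(Z_{n_k})=Z_{m_k}$. By the first paragraph $m_k=n_k$, and therefore $h(y)=y$. The set $G\cap h^{-1}(G)$ is dense by the Baire theorem, so $h$ is the identity.
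\end{proof}

For the second model we need information about path components. We write $s$ for the first coordinate of a point of $Z(v_A)\subset\partial D_A\times F$.

\begin{lem}\label{paths}
Let $A\in\LO$.
\begin{enumerate}
\item\label{p1} $Z(v_A)$ is a curve, and it has a nonempty open path connected subset.
\item\label{p2} If $K_A$ is countable, then $Z(v_A)$ has countably many path components.
\item\label{p3} Along a path in $Z(v_A)$, the coordinate $s$ takes at most one value from $K_A$.
\item\label{p4} If $K_A$ is uncountable, then every blow-up with the model $v_A$ at $x_0$ has uncountably many path components.
\end{enumerate}
\end{lem}

\begin{proof}
By the definition of $b_A$, the part of $Z(v_A)$ lying over $(s,t)\in\partial D_A$ is:
\begin{itemize}
\item a single point of $F_0$, depending continuously on $s$, if $s$ lies in a gap and is not its midpoint,
\item the arc $F_\infty$, if $s$ is the midpoint of a gap,
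\item the point $0$, if $s$ is an isolated point of $K_A$,
\item all of $F$, if $s$ is a nonisolated point of $K_A$, since then there are squares converging to $(s,0)$.
\end{itemize}
So $Z(v_A)$ consists of a closed subset of $K_A\times F$ and, for each square, of two arcs and four open arcs. The open arcs are open in $Z(v_A)$. This gives \eqref{p1}, by the countable sum theorem for dimension, and also \eqref{p2}.

If $s$ takes two values from $K_A$ along a path, then it runs through an entire gap. The projection of the path to $F$ then meets both $F_0$ and $F_\infty$, which is impossible. This proves \eqref{p3}.

For \eqref{p4}, let $b\colon Y\to F$ be the second component of the $0$-th coordinate. The set $b^{-1}(F_\infty)$ is a union of path components of $Y$. It lies in $Z_0$, and on it $s$ takes values only in $K_A$ and among the midpoints of gaps. Hence $s$ is constant on each of these path components. All nonisolated points of $K_A$ occur as values, and there are uncountably many of them.
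\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We begin with the two obstructions that will be used for noninvertible maps.

\begin{lem}\label{condensation}
Let $Y$ be a continuum with uncountably many path components. If some nonempty open set meets only countably many of them, then $Y$ admits no minimal map.
\end{lem}

\begin{proof}
Let $W$ be the set of points all of whose neighborhoods meet uncountably many path components of $Y$. It is a closed proper subset of $Y$, and it is nonempty by compactness.

A minimal map is onto, so consider any surjection $f\colon Y\to Y$. Let $y\notin f(W)$. The compact set $f^{-1}(y)$ misses $W$, so it has an open neighborhood $U$ which meets only countably many path components. The same is then true of $f(U)$, and $f(U)$ contains the neighborhood $Y\setminus f(Y\setminus U)$ of $y$. Thus $y\notin W$, and we have shown that $W\subset f(W)$.

It follows that $W$ contains arbitrarily long orbit segments. By compactness it contains a whole forward orbit, so $f$ is not minimal.
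\end{proof}

\begin{lem}\label{product}
If $K_A$ is countable and $K_B$ is uncountable, then the continuum $X=Z(v_B)\times Z(v_A)^{\N}$ admits no transitive map.
\end{lem}

\begin{proof}
Let $\mu$ be a nonatomic probability measure on $K_B$. Define a surjection $p\colon X\to[0,1]$ by $p(x)=\mu([0,s])$, where $s$ is the first coordinate of the projection of $x$ to $Z(v_B)$. By Lemma~\ref{paths}\eqref{p3}, $p$ is constant along paths.

Let $J\subset Z(v_B)$ be nonempty, open and path connected, and put $U=J\times Z(v_A)^\N$. Fix $z\in Z(v_A)$. The sets
\[
U_k=J\times Z(v_A)^k\times\{(z,z,\dots)\}
\]
are connected and increasing, and their union is dense in $U$. By Lemma~\ref{paths}\eqref{p2}, each of them has countably many path components. Let $f\colon X\to X$ be any map, and let $n\in\N_0$. Each set $p(f^n(U_k))$ is countable and connected, so it is a point. Hence $p\circ f^n$ takes a single value $c_n$ on $U$.

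Suppose that $f$ is transitive. Then $f^m(U)\cap U\ne\emptyset$ for some $m\in\N$, which gives $c_{n+m}=c_n$ for all $n$. So $p$ takes only finitely many values on the dense set $\bigcup_nf^n(U)$. This contradicts the surjectivity of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
On the sphere and on the torus, fix dense sequences of distinct points $x_n$ and charts $\kappa_n$ at them. Fix also an injection $\Z\ni n\mapsto k_n\in\N$. For $L\in\LO$ put
\[
A=\omega^L,\qquad A_n=\omega^L\cdot k_n,\qquad B=\omega^L\cdot(\Q\cap[0,\infty)).
\]
We define the four continua as follows:
\begin{itemize}
\item $X^1_L$ is the blow-up of the sphere with models $u_{A_n}$,
\item $X^2_L$ is the blow-up of the torus with models $u_{A_n}$,
\item $X^3_L$ is the blow-up of the torus with the model $v_B$ at $x_0$ and the model $v_A$ at all other points $x_n$,
\item $X^4_L=Z(v_B)\times Z(v_A)^\N$.
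\end{itemize}

The models are bounded uniformly in $L$. So each of the four families lies in a fixed compact metrizable space, which we embed in $Q$. The endpoints of the gaps depend continuously on $L$, hence the value of each model at a given point is a Borel function of $L$. A blow-up is the closure of the graph over a fixed countable dense subset of $G$, and the closure of a sequence of points depending on $L$ in a Borel way is a Borel function of $L$. A cluster set is the limit of a decreasing sequence of such closures. Consequently, all four maps $L\mapsto X^i_L\in\K$ are Borel.

By Lemma~\ref{peano}, $X^1_L$ and $X^2_L$ are Peano curves, and $X^1_L$ embeds in the plane. To see that $X^3_L$ is a curve, let $Y_k$ be the blow-up obtained from it by replacing $v_A$ with $u_A$ at all $x_n$ with $|n|>k$. By Lemma~\ref{paths}\eqref{p1}, the fibers of $Y_k$ over $x_n$, $|n|\le k$, are curves. Their complement is homeomorphic to an open subset of a curve from Lemma~\ref{peano}. So $Y_k$ is a curve by the countable sum theorem, and $X^3_L=\varprojlim Y_k$ is a curve as well.

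Assume that $L\in\WO$. By Lemmas~\ref{orders} and~\ref{rigid}, the identity is the only homeomorphism of $X^1_L$ and of $X^2_L$. The set $K_A$ is countable and $K_B$ is not. By Lemma~\ref{paths}, the continuum $X^3_L$ has uncountably many path components, while its open subset
\[
X^3_L\setminus Z_0=G\cup\bigcup_{n\neq0}Z_n
\]
is a countable union of path connected sets. So $X^3_L$ admits no minimal map by Lemma~\ref{condensation}. By Lemma~\ref{product}, $X^4_L$ admits no transitive map.

Assume now that $L\notin\WO$. By Lemma~\ref{orders}, the orders $A$, $B$ and $A_n$ are all isomorphic. By Lemma~\ref{equivalent}, all models within each of the three blow-ups are equivalent, and Corollary~\ref{lifting} provides the required homeomorphisms. Moreover, $Z(v_B)$ is homeomorphic to $Z(v_A)$. So $X^4_L$ is homeomorphic both to $Z(v_A)^\N$ and to $Z(v_A)^\Z$. The one-sided shift is exact, the two-sided shift is a mixing homeomorphism, and both have dense periodic points.
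\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All the classes, with or without the additional restrictions, are analytic by Remark~\ref{analytic}. By Theorem~\ref{thm:dich}, the preimage of each class from the $i$-th item under the Borel map $L\mapsto X^i_L$ is $\LO\setminus\WO$. Theorem~\ref{LS} finishes the proof.
\end{proof}

\begin{rem}
The same argument applies to every property lying between the two alternatives of Theorem~\ref{thm:dich}. For example, the planar Peano curves admitting a transitive homeomorphism, a weakly mixing one, or just one different from the identity, do not form Borel sets.

Working in the hyperspace of the plane does not help. Suppose that the Peano continua in $\R^2$ admitting a mixing homeomorphism formed a Borel set $\mathcal M$. An order $L$ is a well-order if and only if some map $Q\to\R^2$ is injective on $X^1_L$ and sends it to a set outside $\mathcal M$. So $\WO$ would be analytic, contrary to Theorem~\ref{LS}.
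\end{rem}

\section{Final remark on continua with a Euclidean point}

A characterization does exist once some open subset of the continuum is a manifold. The proof uses volume preserving perturbations in the tradition of Oxtoby and Ulam \cite{OU} (cf.\ \cite{AD}), together with a saddle point, which turns transitivity into mixing.

\begin{thm}\label{thm:euclid}
Let $X$ be a continuum and $n\in\N$. Assume that the set $X_n$ of points having an open neighborhood homeomorphic to $\R^n$ is nonempty. Then $X$ admits a mixing homeomorphism if and only if $n\geq2$ and $X_n$ is connected and dense. In that case the homeomorphism can be chosen with dense periodic points.
\end{thm}

\begin{proof}
Every homeomorphism preserves the open set $X_n$ and permutes its components, which are open. If it is mixing, then $X_n$ must be dense and connected. Also $n\ne1$, since no homeomorphism of the line or of the circle is mixing.

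For the converse, recall that every connected separable metric $n$-manifold contains a dense open $n$-cell \cite{DH}. So we may regard $C=(-1,1)^n$ as a dense open subset of $X$. Let $\G$ be the group of compactly supported volume preserving diffeomorphisms of $C$, extended to $X$ by the identity. We measure distances in a complete metric on the homeomorphism group of $X$.

\begin{claim*}
Let $g\in\G$, let $P\subset C$ be countable and compact, and let $x\in C\setminus P$ and $y\in C\setminus g(P)$. Then there is $g'\in\G$, arbitrarily close to $g$ and equal to $g$ near $P$, such that $(g')^l(x)=y$ for some $l\in\N$.
\end{claim*}

Take a closed cube $C_0\subset C$ whose interior contains $x$, $y$ and the support of $g$. Recurrent points of $g$ are dense in the connected set $C_0$. Hence for each $\eta>0$ there are points $x=z_0,z_1,\dots,z_l=y$ in the interior of $C_0$ with $|g(z_i)-z_{i+1}|<\eta$. We may take $z_1,\dots,z_{l-1}$ distinct and outside $P\cup g(P)\cup\{x,y\}$. For $0\le i<l$ consider the paths
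\[
\gamma_i(t)=(1-t)g(z_i)+tz_{i+1}+t(1-t)w_i,\qquad t\in[0,1].
\]
Since $n\ge2$, for almost all small vectors $w_i$ these paths avoid $g(P)$ and satisfy $\gamma_i(t)\neq\gamma_j(t)$ for all $t$ and $i\ne j$. They also stay in the interior of $C_0$ and have speed less than $\eta$.

There are smooth divergence-free fields $V_w$, supported in the unit ball and linear in $w\in\R^n$, such that $V_w(0)=w$ and $|V_w|\le c|w|$, where $c$ depends only on $n$. For small $r>0$, the summands of the time-dependent field
\[
\sum_iV_{\gamma_i'(t)}\bigl((z-\gamma_i(t))/r\bigr)
\]
have disjoint supports in $C_0\setminus g(P)$. Its time-one map $h\in\G$ sends $g(z_i)$ to $z_{i+1}$, is the identity near $g(P)$, and moves points by at most $c\eta$. For small $\eta$, the map $g'=h\circ g$ proves the claim.

Let $(U_k,V_k)$, $k\in\N$, list all pairs of nonempty sets from a countable base of $C$. Start with $g_0\in\G$ which near $0$ is a diagonal linear map $(a,b)\mapsto(\lambda a,\nu b)$ of $\R\times\R^{n-1}$, where $0<\lambda<1<\nu$, and put $P_0=\{0\}$. We construct $g_k\in\G$ and countable compact sets $P_k\supset P_{k-1}$ such that $g_k$ is $2^{-k}$-close to $g_{k-1}$ and equals $g_{k-1}$ near $P_{k-1}$. Each step consists of three small changes of the current map $g$ and set $P$.

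First choose a point $p$ of the local stable manifold of $0$ whose full orbit misses $P$, and add its forward orbit to $P$. By the claim, we can arrange that the forward orbit of some $x\in U_k$ passes through $p$, and so converges to $0$. Add this forward orbit to $P$. Next, symmetrically, arrange that the backward orbit of some $y\in V_k$ converges to $0$, and add it to $P$. Finally, use the claim with equal endpoints to create a periodic orbit meeting $U_k$, and add it to $P$. Let $g_k$ be the resulting map.

For suitable $i,i'$, the points $g_k^i(x)=(a,0)$ and $g_k^{-i'}(y)=(0,b)$ lie in a cube around $0$ on which $g_k$ is linear. The points $x_j=g_k^{-i}(a,\nu^{-j}b)$ converge to $x$, and $g_k^{i+j+i'}(x_j)=g_k^{i'}(\lambda^ja,b)$ converges to $y$. So $g_k$ has orbit segments from $U_k$ to $V_k$ of every sufficiently large length. These segments accumulate only at $0$ and on the two half-orbits already placed in $P$. Adding them to $P$, we get a countable compact set $P_k$.

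The maps $g_k$ converge to a homeomorphism of $X$ which agrees with $g_k$ on $P_k$ for every $k$. It retains all the orbit segments constructed above, so it is mixing and has dense periodic points.
\end{proof}

\begin{cor}
A plane continuum with nonempty interior admits a mixing homeomorphism if and only if its interior is connected and dense in it. A connected finite simplicial complex of dimension $n\ge1$ admits a mixing homeomorphism if and only if:
\begin{enumerate}
\item $n\ge2$ and every simplex is a face of an $n$-simplex, and
\item any two $n$-simplices are joined by a chain of $n$-simplices in which consecutive ones share an $(n-1)$-face belonging to no third $n$-simplex.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case $X_2$ is the interior, by invariance of domain. In the second case $X_n$ contains all open $n$-simplices, and it meets an open $(n-1)$-simplex exactly when the latter is a face of precisely two $n$-simplices. Removing the $(n-2)$-skeleton does not affect connectedness of the $n$-manifold $X_n$. Both statements now follow from Theorem~\ref{thm:euclid}.
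\end{proof}

Thus in the plane the question from \cite{KKO} has an elementary answer in dimension two and no Borel answer in dimension one. For minimal maps, our obstruction (Lemma~\ref{condensation}) counts path components, so it says nothing about locally connected spaces. We end with the corresponding question:

\begin{que}
Is the class of Peano continua admitting a minimal, not necessarily invertible, map Borel?
\end{que}

\begin{thebibliography}{99}

\bibitem{AD} J. M. Aarts and F. G. M. Daalderop, \emph{Chaotic homeomorphisms on manifolds}, Topology Appl. \textbf{96} (1999), 93--96.

\bibitem{AO} J. M. Aarts and L. G. Oversteegen, \emph{The dynamics of the Sierpi\'nski curve}, Proc. Amer. Math. Soc. \textbf{120} (1994), 965--968.

\bibitem{BDHSS} F. Balibrea, T. Downarowicz, R. Hric, \v{L}. Snoha, and V. \v{S}pitalsk\'y, \emph{Almost totally disconnected minimal systems}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 737--766.

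\bibitem{BF} F. Beleznay and M. Foreman, \emph{The collection of distal flows is not Borel}, Amer. J. Math. \textbf{117} (1995), 203--239.

\bibitem{BOT} A. Blokh, L. Oversteegen, and E. D. Tymchatyn, \emph{On minimal maps of $2$-manifolds}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 41--57.

\bibitem{BO} J. P. Boro\'nski and P. Oprocha, \emph{On dynamics of the Sierpi\'nski carpet}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018), 340--344.

\bibitem{Bro} M. Brown, \emph{Some applications of an approximation theorem for inverse limits}, Proc. Amer. Math. Soc. \textbf{11} (1960), 478--483.

\bibitem{CDM} R. Camerlo, U. B. Darji, and A. Marcone, \emph{Classification problems in continuum theory}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4301--4328.

\bibitem{Dav} R. J. Daverman, \emph{Decompositions of manifolds}, Academic Press, 1986.

\bibitem{DPS} R. J. Deeley, I. F. Putnam, and K. R. Strung, \emph{Minimal homeomorphisms and topological $K$-theory}, Groups Geom. Dyn. \textbf{17} (2023), 501--532.

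\bibitem{DST} T. Downarowicz, \v{L}. Snoha, and D. Tywoniuk, \emph{Minimal spaces with cyclic group of homeomorphisms}, J. Dynam. Differential Equations \textbf{29} (2017), 243--257.

\bibitem{DH} P. H. Doyle and J. G. Hocking, \emph{A decomposition theorem for $n$-dimensional manifolds}, Proc. Amer. Math. Soc. \textbf{13} (1962), 469--471.

\bibitem{FH} A. Fathi and M. R. Herman, \emph{Existence de diff\'eomorphismes minimaux}, Ast\'erisque \textbf{49} (1977), 37--59.

\bibitem{FRW} M. Foreman, D. J. Rudolph, and B. Weiss, \emph{The conjugacy problem in ergodic theory}, Ann. of Math. (2) \textbf{173} (2011), 1529--1586.

\bibitem{Got} W. H. Gottschalk, \emph{Minimal sets: an introduction to topological dynamics}, Bull. Amer. Math. Soc. \textbf{64} (1958), 336--351.

\bibitem{Har} J. Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc. \textbf{131} (1968), 526--543.

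\bibitem{KKO} K. Karasov\'a, M. Kowalewski, and P. Oprocha, \emph{Every nondegenerate Peano continuum admits a pure mixing selfmap}, arXiv:2511.11271.

\bibitem{KV} K. Karasov\'a and B. Vejnar, \emph{Chaos on Peano continua}, preprint, 2025.

\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, 1995.

\bibitem{Koc} A. V. Kochergin, \emph{A mixing special flow over a circle rotation with almost Lipschitz ceiling function}, Sb. Math. \textbf{193} (2002), 359--385.

\bibitem{OU} J. C. Oxtoby and S. M. Ulam, \emph{Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. (2) \textbf{42} (1941), 874--920.

\bibitem{Peng} B. Peng, \emph{An anti-classification theorem for minimal homeomorphisms on the torus}, arXiv:2512.24031.

\bibitem{Rees} M. Rees, \emph{A point distal transformation of the torus}, Israel J. Math. \textbf{32} (1979), 201--208.

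\end{thebibliography}
\end{document}
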